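\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\sd}{\mathbb{S}^d}
\newcommand{\mz}{Marcinkiewicz-Zygmund}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title[]{Geodesic cycles on the Sphere: the Sharp Length in Marcinkiewicz-Zygmund Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to dimensional constants, the length of the shortest curve on the sphere that satisfies \mz\ inequalities of any given degree with any given condition number. We also improve the leading constant in the lower bound for the length of $t$-design curves.
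\end{abstract}

\maketitle

\section{Introduction}
A sensor that moves along a closed curve $\gamma$ on the sphere $\sd=\{x\in\R^{d+1}:\|x\|=1\}$, $d\geq2$, records a function on a one-dimensional set, and the cost of the measurement is the arc length $\ell(\gamma)$. The most convenient trajectories are geodesic cycles, that is, closed curves made of finitely many arcs of great circles. In this work we ask how much length is needed for a prescribed stability of the measurement.

Let $\Pi_t$ be the space of real polynomials of degree at most $t$ on $\sd$. All $L^p$-norms on $\sd$ and on $\gamma$ refer to the normalized surface measure and the normalized arc length. The curve $\gamma$ satisfies \emph{\mz\ inequalities} of degree $t$ if
\begin{equation}\label{eq:mz}
A\|f\|_{L^p(\sd)}\leq\|f\|_{L^p(\gamma)}\leq B\|f\|_{L^p(\sd)}\,,\qquad\text{for all }f\in\Pi_t\,,
\end{equation}
and the stability is measured by the condition number $B/A$. It is a \emph{$t$-design curve} if $\frac1{\ell(\gamma)}\int_\gamma f=\int_{\sd}f$ for all $f\in\Pi_t$.

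Both notions originate with point sets, see \cite{DGS,BRV} for designs and \cite{MNW,FHJU} for \mz\ inequalities. Design curves were introduced by Ehler and Gr\"ochenig \cite{EG23}, who proved that their length is at least of order $t^{d-1}$. This order was attained for $d=2$ in \cite{EG23} and for $d=3$ by Lindblad \cite{Lin}. In every dimension, Ehler, Gr\"ochenig, and Karner \cite[Thm.~1.1]{EGK} constructed geodesic cycles of length $O(t^{d-1})$ that satisfy \eqref{eq:mz} for all $p\in[1,\infty]$ with some dimensional constants $A$ and $B$. Very recently, Ehler \cite{Ehl} obtained simple $t$-design curves and simple \mz\ curves of length $O(t^{d-1})$ on all closed, connected manifolds.

The dependence on $t$ is therefore settled, but the dependence on the condition number is not. In the refined result \cite[Thm.~4.2]{EGK}, a length of order $(t/\varepsilon)^{d-1}$ yields the constants $A_d^{1/p}(1-\varepsilon)$ and $B_d^{1/p}(1+\varepsilon)$, which approach $1$ only for $p=\infty$. In the opposite direction, Ehler and Gr\"ochenig \cite[Thm.~5.1]{EG26} proved for $p=2$ and $t\geq d$ that
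\begin{equation}\label{eq:EG}
\ell(\gamma)\geq c_d\,t^{d-1}\,(B/A)^{-2-1/t}\,.
\end{equation}
For bandlimited functions on $\R^d$ it is known that sampling trajectories can be arbitrarily sparse if no condition number is prescribed \cite{GRUV}.

Our main result gives the exact order of the length in the whole range of both parameters. Set
\[
\Phi_d(\rho)=\begin{cases}\rho^{1-d}\,,&0<\rho\leq1\,,\\ e^{-\rho/2}\,,&\rho>1\,.\end{cases}
\]

\begin{tm}\label{thm:main}
For every $d\geq2$ there are constants $0<c_d\leq C_d<\infty$ such that the following holds for all $t\in\N$ and all $\kappa>1$, with $\rho=\frac1t\arcosh\kappa$.

(i) There is a simple geodesic cycle $\gamma$ in $\sd$ that satisfies \eqref{eq:mz} for all $p\in[1,\infty]$ with $B/A\leq\kappa$ and has length
\[
\ell(\gamma)\leq C_d\,\Phi_d(\rho)\,.
\]

(ii) Every closed curve that satisfies \eqref{eq:mz} for all $p\in[1,\infty]$ with $B/A\leq\kappa$ has length at least $c_d\,\Phi_d(\rho)$.
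\end{tm}

Here $A$ and $B$ do not depend on $p$. The theorem contains three regimes.

(a) For $\kappa=1+\varepsilon\leq2$, the shortest length is of order $(t/\sqrt\varepsilon)^{d-1}$. The constants tend to $1$ for all $p$ at once, and our cycles are in addition $t$-designs.

(b) For $2\leq\kappa\leq e^t$, it is of order $(t/\log\kappa)^{d-1}$.

(c) For $\kappa\geq e^t$, it is of order $\kappa^{-1/(2t)}$.

In (b) and (c) the lower bound needs only a single $p$ and allows weights, see Theorem~\ref{thm:lower}. Thus the power of $B/A$ in \eqref{eq:EG} can be replaced by a power of its logarithm in the range (b), and this is best possible.

Our second result concerns the constant in front of $t^{d-1}$ for design curves. As in \cite[Sec.~3.1]{EGK}, consider the worst case error
\[
E_t(\gamma)=\sup\Big\{\Big|\int_{\sd}f-\frac1{\ell(\gamma)}\int_\gamma f\Big|:f\in\Pi_t\,,\ \|f\|_{L^2(\sd)}\leq1\Big\}\,,
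\]
which vanishes exactly for $t$-design curves. Let $\lambda_d$ be the infimum of $\liminf_{t\to\infty}\ell(\gamma_t)/t^{d-1}$ over all sequences of closed curves with $E_t(\gamma_t)\to0$. We write $\omega_m$ for the surface area of $\S^m$ and $j_\nu$ for the first positive zero of the Bessel function of order $\nu$.

\begin{tm}\label{thm:const}
If $V$ is the covolume of a lattice in $\R^{d-1}$ with minimal distance $1$, then
\[
\frac{2\pi}{(j_{(d-1)/2})^{d-1}}\leq\lambda_d\leq\frac{\omega_d\,V}{(2\pi)^{d-1}}\,.
\]
In particular, $\lambda_2=2$ and $0.4279<\lambda_3<0.4331$. Moreover, every $t$-design curve on $\S^2$ with $t\geq3$ has length at least $2t+3$.
\end{tm}

To our knowledge, the best previous constant for $t$-design curves is $\frac{\pi}{2^{d-2}d!}\sqrt{(d+2)/3}$, due to King and Mixon \cite{KM}. It equals $1.813\ldots$ for $d=2$ and $0.337\ldots$ for $d=3$. For large $d$, our lower bound is larger by the factor $(4/e+o(1))^d$.

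We do not know whether exact $t$-design curves on $\S^2$ reach the length $(2+o(1))t$. Nor do we determine the shortest length for a single finite $p$ as $\kappa\to1$.

\subsection*{Outline}
Section~\ref{sec:pre} collects three lemmas on kernels and cycles. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mz}, and Theorem~\ref{thm:const} in Section~\ref{sec:design}.

\section{Positive Kernels and Simple Cycles}\label{sec:pre}
Curves are closed, piecewise smooth, and of finite positive length. They may traverse an arc several times. We denote the normalized surface measure by $\sigma$, the normalized arc length measure of $\gamma$ by $\mu_\gamma$, and the closed cap of radius $r$ about $x$ by $B_r(x)$. We abbreviate $\|f\|_p=\|f\|_{L^p(\sd)}$. Unless stated otherwise, $c,C,C_1,\ldots$ are positive constants that depend only on $d$.

The restriction of $f\in\Pi_t$ to a circle, parametrized by its angle, is a trigonometric polynomial $q$ of degree at most $t$. It satisfies Bernstein's inequality $\|q'\|_{L^p}\leq t\|q\|_{L^p}$ for $1\leq p\leq\infty$. In particular, $f$ has Lipschitz constant at most $t\|f\|_\infty$. The reproducing kernel of $\Pi_t$ gives $\|f\|_\infty\leq\dim\Pi_t\,\|f\|_1$.

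We also use Schur's test: if $k\geq0$, $\int k(x,y)\dd\nu(y)\leq M$, and $\int k(x,y)\dd\mu(x)\leq M$, then the operator with kernel $k$ has norm at most $M$ from $L^p(\nu)$ to $L^p(\mu)$, for every $p\in[1,\infty]$.

\subsection{The Jackson kernel}
For $n\in\N$, put $m=\lfloor n/(d+1)\rfloor+1$ and
\[
J_n(x,y)=\Big(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\Big)^{2d+2}\,,\qquad\theta=\dist(x,y)\,.
\]
This is a polynomial of degree at most $n$ in $\langle x,y\rangle$ with $0\leq J_n\leq1=J_n(x,x)$. It satisfies $J_n\leq C(1+n\theta)^{-d-3}$, and Bernstein's inequality gives $J_n\geq\frac12$ for $\theta\leq\frac1{2n}$. Hence
\begin{equation}\label{eq:moments}
cn^{-d}\leq\int J_n(x,y)\dd\sigma(y)\leq Cn^{-d}\,,\qquad\int\theta^2J_n(x,y)\dd\sigma(y)\leq Cn^{-d-2}\,.
\end{equation}
Let $K_n$ be the multiple of $J_n$ with integral $1$, and write $K_nf(x)=\int K_n(x,y)f(y)\dd\sigma(y)$. By the Funk-Hecke formula, this operator maps each $\Pi_t$ into itself.

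\begin{lemma}\label{lem:jackson}
There is $C_1\geq1$ such that $\|f-K_nf\|_p\leq C_1(t/n)^2\|f\|_p$ for all $f\in\Pi_t$ and $p\in[1,\infty]$.
\end{lemma}
\begin{proof}
Let $S_\theta f(x)$ be the mean of $f$ over the points at distance $\theta$ from $x$. The restriction $q$ of $f$ to a great circle satisfies
\[
\big\|\tfrac12q(\cdot+\theta)+\tfrac12q(\cdot-\theta)-q\big\|_{L^p}\leq\tfrac12\theta^2\|q''\|_{L^p}\leq\tfrac12\theta^2t^2\|q\|_{L^p}\,.
\]
A random point on a random great circle is uniformly distributed on $\sd$, and so is the direction of the circle at that point. Averaging over all great circles and using Jensen's inequality, we obtain $\|S_\theta f-f\|_p\leq\frac12\theta^2t^2\|f\|_p$. The operator $K_n$ is an average of the $S_\theta$, and the mean of $\theta^2$ is at most $Cn^{-2}$ by \eqref{eq:moments}.
\end{proof}

The next lemma is a standard Carleson estimate.

\begin{lemma}\label{lem:carleson}
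Let $1/t\leq h\leq1$ and $M\geq1$. If a positive measure $\nu$ satisfies $\nu(B_h(x))\leq Mh^d$ for all $x$, then
\[
\int J_n(x,y)\dd\nu(y)\leq CMh^d\qquad\text{and}\qquad\|f\|_{L^p(\nu)}\leq CM(th)^d\|f\|_p
\]
for all $n\geq t$, $f\in\Pi_t$, and $p\in[1,\infty]$.
\end{lemma}
\begin{proof}
The cap $B_{2^jh}(x)$ is covered by $C2^{jd}$ caps of radius $h$, and $J_n(x,\cdot)\leq C2^{-j(d+3)}$ outside of it. Summation over $j\geq0$ gives the first bound. For $n=\lceil\sqrt{2C_1}\,\rceil t$, Lemma~\ref{lem:jackson} shows that $f=K_ng$ for some $g\in\Pi_t$ with $\|g\|_p\leq2\|f\|_p$. Since $K_n\leq Ct^dJ_n$, Schur's test gives the second bound.
\end{proof}

\subsection{Removing self-intersections}
Let $\kappa_t(\gamma)\in[1,\infty]$ be the smallest ratio $B/A$ for which \eqref{eq:mz} holds for all $p\in[1,\infty]$.

\begin{lemma}\label{lem:simple}
If $\gamma$ is a geodesic cycle with $\kappa_t(\gamma)<\infty$, then there are simple geodesic cycles $\gamma_j$ with $\ell(\gamma_j)\to\ell(\gamma)$ and $\kappa_t(\gamma_j)\to\kappa_t(\gamma)$.
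\end{lemma}
\begin{proof}
Subdivide $\gamma$ into at least four arcs shorter than $\pi/2$, and move their endpoints slightly into general position. For $d\geq3$, any four endpoints are then linearly independent, so that the cycle is simple. For $d=2$, finitely many transversal double points remain. Near each of them we delete two tiny pieces and join the four loose ends by two disjoint arcs. One of the two ways of doing so leaves a single closed curve.

In this way we obtain simple cycles $\gamma_j$ whose lengths converge to $\ell(\gamma)$, whose traces converge to that of $\gamma$ in the Hausdorff distance, and for which $\mu_{\gamma_j}\to\mu_\gamma$ weakly. Thus $\|f\|_{L^p(\gamma_j)}\to\|f\|_{L^p(\gamma)}$ for each $f\in\Pi_t$ and $p\in[1,\infty]$. These norms are monotone in $p$, and the limit is continuous on $[1,\infty]$, so that the convergence is uniform in $p$. By equicontinuity it is also uniform on $\{f\in\Pi_t:\|f\|_\infty=1\}$, where $\|f\|_p\geq1/\dim\Pi_t$. Hence the optimal constants in \eqref{eq:mz} converge.
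\end{proof}

\section{\mz\ Inequalities}\label{sec:mz}

\subsubsection*{Strategy:}
The number $\rho$ in Theorem~\ref{thm:main} is essentially the radius of the largest hole that the curve may leave. Chebyshev polynomials show that larger holes are impossible. If $\rho$ is at most of order $1/t$, we use a design curve of degree about $1/\rho$.

If $\rho$ is much larger than $1/t$, then a cap of radius $\rho$ carries about $(t\rho)^d$ degrees of freedom of $\Pi_t$, but we may spend only the length $O(\rho)$ in it. A regular grid of $(t\rho)^d$ points is too expensive to visit. We visit a product of Cantor sets instead.

\subsection{Lower bound for the length}
We prove a stronger version of Theorem~\ref{thm:main}(ii).

\begin{tm}\label{thm:lower}
Fix $p\in[1,\infty]$, and let $\kappa>1$ if $p=\infty$ and $\kappa\geq2$ if $p<\infty$. Suppose that a positive measure $\mu$ on the trace of $\gamma$ satisfies
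\[
A\|f\|_p\leq\|f\|_{L^p(\mu)}\leq B\|f\|_p\,,\qquad\text{for all }f\in\Pi_t\,,
\]
with $B/A\leq\kappa$. Then $\ell(\gamma)\geq c_d\,\Phi_d(\rho)$, where $\rho=\frac1t\arcosh\kappa$.
\end{tm}
\begin{proof}
We only use that, for $f,g\in\Pi_t$,
\begin{equation}\label{eq:compare}
|f|\leq|g|\ \text{ on }\gamma\qquad\Longrightarrow\qquad\|f\|_p\leq\kappa\|g\|_p\,.
\end{equation}
Write $\ell=\ell(\gamma)$. If $z$ lies on $\gamma$, then $f(x)=(1-\langle x,z\rangle)^t$ is at most $(\ell^2/8)^t$ on $\gamma$, whereas $\|f\|_p\geq\|f\|_1\geq1$ by Jensen's inequality. Therefore
\begin{equation}\label{eq:short}
\ell\geq\sqrt8\,\kappa^{-1/(2t)}\geq\sqrt8\,e^{-\rho/2}\,.
\end{equation}

Now let $z\in\sd$ have the maximal distance $\delta\in(0,\pi)$ from $\gamma$. We claim that $\delta\leq C\rho$. With the Chebyshev polynomial $T_{2m}$, set
\[
q_m(x)=T_{2m}\Big(\frac{\cos(\theta/2)}{\cos(\delta/2)}\Big)\,,\qquad\theta=\dist(x,z)\,.
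\]
Then $q_m\in\Pi_m$ and $|q_m|\leq1$ on $\gamma$. Recall that $T_{2m}(\cosh s)=\cosh(2ms)$ and that $1/\cos s\geq\cosh s$ for $0\leq s<\pi/2$. For $p=\infty$, \eqref{eq:compare} gives $\kappa\geq q_t(z)\geq\cosh(t\delta)$, that is, $\delta\leq\rho$.

For $p<\infty$ we have $t\rho\geq\arcosh2$, so that we may assume $t\delta\geq4$ and hence $t\geq2$. Put $n=\lfloor t/2\rfloor$, $g=J_n(z,\cdot)$, and $f=q_{t-n}\,g$. For $\theta\leq1/t$ we have $g\geq\frac12$ and
\[
\frac{\cos(\theta/2)}{\cos(\delta/2)}\geq\frac{\cos(\delta/4)}{\cos(\delta/2)}\geq\frac1{\cos(\delta/4)}\geq\cosh(\delta/4)\,.
\]
Thus $\|f\|_p\geq\frac12\cosh(t\delta/4)(ct^{-d})^{1/p}$, while $\|g\|_p\leq(Ct^{-d})^{1/p}$. By \eqref{eq:compare}, $\cosh(t\delta/4)\leq C\kappa$. Since $\kappa\geq2$, the claim follows.

The sphere is covered by at most $\ell/\delta+1$ caps of radius $2\delta$ with centers on $\gamma$, so that $1\leq C(\ell\delta^{d-1}+\delta^d)$. This yields $\ell\geq c\rho^{1-d}$ if $\rho$ is below a dimensional constant. For all other $\rho$ we use \eqref{eq:short}.
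\end{proof}

\subsection{Condition numbers close to one}
Exact quadrature of higher degree implies \mz\ inequalities with an error of second order. For $p=\infty$, bounds of second order go back to Ehlich and Zeller \cite{EZ}. The device of inverting a positive polynomial kernel on $\Pi_t$ is familiar from sums of squares, see \cite{FF}.

\begin{prop}\label{prop:near}
Let $\gamma$ be a $2n$-design curve and $\eta=C_1(t/n)^2<1$. Then
\[
(1-\eta)\|f\|_p\leq\|f\|_{L^p(\gamma)}\leq(1-\eta)^{-1}\|f\|_p\,,\qquad\text{for all }f\in\Pi_t\,,\ p\in[1,\infty]\,.
\]
\end{prop}
\begin{proof}
The symmetric kernel $K_n\geq0$ has integral $1$ with respect to both $\sigma$ and $\mu_\gamma$. Since $t<n$, we have $K_n(x,\cdot)f\in\Pi_{2n}$ and therefore
\[
K_nf(x)=\int K_n(x,y)f(y)\dd\mu_\gamma(y)\,.
\]
Lemma~\ref{lem:jackson} and Schur's test give $(1-\eta)\|f\|_p\leq\|K_nf\|_p\leq\|f\|_{L^p(\gamma)}$. Lemma~\ref{lem:jackson} also shows that $f=K_ng$ for some $g\in\Pi_t$ with $\|g\|_p\leq(1-\eta)^{-1}\|f\|_p$, and Schur's test gives $\|K_ng\|_{L^p(\gamma)}\leq\|g\|_p$.
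\end{proof}

We will apply this to the curves of Ehler \cite[Thms.~1.2 and 1.4]{Ehl}.

\begin{tm}[Ehler]\label{thm:ehler}
There is $C>0$, depending only on $d$, such that for all $n\in\N$ and $L\geq Cn^{d-1}$ there is a simple geodesic cycle of length $L$ in $\sd$ that is an $n$-design curve.
\end{tm}

\subsection{Interpolation on Cantor sets}
It is classical that a Cantor set of arbitrarily small dimension can have positive logarithmic capacity. We need a discrete form of this fact. Let $a=2^{-d-1}$, $D=8a^{-2}$, and
\[
X_k=\Big\{\sum_{i=1}^k\epsilon_ia^i:\epsilon_i\in\{0,1\}\Big\}\subseteq[0,2a]\,.
\]
For a polynomial $Q$, let $\|Q\|_*$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:cantor}
Let $k\geq1$ and $n=2^k$.

(i) The set $X_k^d$ is the vertex set of a tree of Euclidean length at most $\sqrt d$.

(ii) If $Q$ is a polynomial on $\R^d$ of degree less than $n$, then $\|Q\|_*\leq D^{dn}\max_{X_k^d}|Q|$.

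(iii) If $F$ is smooth on $[0,1]^d$ and $|\partial_j^nF|\leq n!\,R$ for $j=1,\ldots,d$, then
\[
\max_{[0,1]^d}|F|\leq D^{dn}\Big(\max_{X_k^d}|F|+R\Big)\,.
\]
\end{lemma}
\begin{proof}
(i) Starting from $X_0=\{0\}$, join each $u\in X_{i-1}^d$ to the points $u+a^i\epsilon$ with $0\neq\epsilon\in\{0,1\}^d$. The total length is at most $\sqrt d\sum_{i\geq1}2^{di}a^i=\sqrt d$.

(ii) Fix $u\in X_k$. There are $2^{k-i}$ points $v\in X_k$ whose digits first differ from those of $u$ in position $i$, and they satisfy $|u-v|\geq a^i/2$. Since $\sum_{i\geq1}i2^{-i}=2$, we obtain
\[
\prod_{v\neq u}|u-v|\geq\prod_{i=1}^k(a^i/2)^{2^{k-i}}\geq2^{-n}a^{2n}\,.
\]
The Lagrange polynomials $l_u(s)=\prod_{v\neq u}\frac{s-v}{u-v}$ therefore satisfy
\begin{equation}\label{eq:lagrange}
\sum_{u\in X_k}\|l_u\|_*\leq n\,2^n\,2^na^{-2n}\leq D^n\,.
\end{equation}
This implies (ii), because $Q$ equals its tensor product interpolant.

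(iii) Let $M_j$ be the maximum of $|F|$ on $X_k^j\times[0,1]^{d-j}$. Interpolation in the $j$-th variable has an error of at most $R$, so that $M_{j-1}\leq D^nM_j+R$ by \eqref{eq:lagrange}. We iterate this and use $\sum_{j<d}D^{jn}\leq D^{dn}$.
\end{proof}

\subsection{Cycles with large holes}
The exponential bound in the next result has the same form as Kovrijkine's bound \cite{Kov} for sets that fill a fixed proportion of every ball of radius $h$. Here it is attained by a curve that has only length $O(h)$ in each such ball.

\begin{prop}\label{prop:holes}
For $1/t\leq h\leq1$ there is a geodesic cycle $\gamma$ with $\ell(\gamma)\leq Ch^{1-d}$ and $\kappa_t(\gamma)\leq e^{C_2th}$.
\end{prop}
\begin{proof}
\emph{Construction of the curve.} Let $n=2^k$ be the smallest power of two with $n\geq8eD^dth$, and let $Z\subseteq\sd$ be a maximal $h$-separated set. For $z\in Z$, choose an orthonormal basis $z,v_1,\ldots,v_d$ of $\R^{d+1}$. Let $R_j(s)$ be the rotation by the angle $s$ in the plane of $z$ and $v_j$, and introduce spherical coordinates by
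\[
\phi_z(s)=R_1(s_1)\cdots R_d(s_d)\,z\,.
\]
They map $(-\frac\pi2,\frac\pi2)^d$ onto the open hemisphere about $z$, and $\langle\phi_z(s),z\rangle=\prod_j\cos s_j$. Hence $\phi_z([-h,h]^d)\supseteq B_h(z)$. The map
\[
\psi_z(u)=\phi_z\big(h(2u_1-1),\ldots,h(2u_d-1)\big)\,,\qquad u\in[0,1]^d\,,
\]
has Lipschitz constant at most $Ch$.

For each $z\in Z$ we draw shortest geodesic arcs
\begin{itemize}
\item[-] from $\psi_z(u)$ to $\psi_z(v)$ for every edge $uv$ of the tree in Lemma~\ref{lem:cantor}(i),
\item[-] from $z$ to $\psi_z(0)$, and
\item[-] from $z$ to all other points of $Z\cap B_{2h}(z)$.
\end{itemize}
These arcs have total length at most $Ch$ and lie in $B_{Ch}(z)$. Since the caps $B_h(z)$ cover $\sd$, the resulting graph is connected. As in \cite{EGK}, we double all edges and let $\gamma$ be an Euler cycle. It passes through $Z$, so that $\ell(\gamma)\geq h\,\#Z\geq2h$. As $\#Z$ is of order $h^{-d}$, we obtain
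\begin{equation}\label{eq:mass}
ch^{1-d}\leq\ell(\gamma)\leq Ch^{1-d}\,,\qquad\mu_\gamma(B_h(x))\leq Ch^d\quad\text{for all }x\in\sd\,.
\end{equation}

\emph{Upper bound.} By \eqref{eq:mass} and Lemma~\ref{lem:carleson}, we may take $B=C(th)^d$.

\emph{Lower bound.} Let $F\in\Pi_{2t}$ with $\|F\|_\infty=1$, and choose $z\in Z$ such that the maximum of $|F|$ is attained in $B_h(z)$. The function $F\circ\phi_z$ is a trigonometric polynomial of degree at most $2t$ in each variable. Bernstein's inequality gives
\[
|\partial_j^n(F\circ\psi_z)|\leq(4th)^n\leq n!\,(4eth/n)^n\leq n!\,(2D^d)^{-n}\,.
\]
Lemma~\ref{lem:cantor}(iii) now yields $1\leq D^{dn}\max_\gamma|F|+\frac12$. Thus $\max_\gamma|F|\geq1/N$, where $N=2D^{dn}\leq e^{Cth}$. Since $F$ has Lipschitz constant at most $2t$, we have $|F|\geq\frac1{2N}$ on a piece of $\gamma$ of length $\frac1{4tN}$. By homogeneity,
\[
\|F\|_\infty\leq8tN^2\ell(\gamma)\int|F|\dd\mu_\gamma\,,\qquad\text{for all }F\in\Pi_{2t}\,.
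\]
Given $f\in\Pi_t$ and $x\in\sd$, we apply this to $F=J_t(x,\cdot)f$ and find
\[
|f(x)|\leq8tN^2\ell(\gamma)\int J_t(x,y)|f(y)|\dd\mu_\gamma(y)\,.
\]
The integrals of $J_t$ with respect to $\sigma$ and $\mu_\gamma$ are at most $Ch^d$, by \eqref{eq:moments} and Lemma~\ref{lem:carleson}. Schur's test and \eqref{eq:mass} give $\|f\|_p\leq CthN^2\|f\|_{L^p(\gamma)}$ for all $p$. Altogether, $\kappa_t(\gamma)\leq C(th)^{d+1}N^2\leq e^{C_2th}$, because $th\geq1$.
\end{proof}

\subsection{Cycles in a small cap}
\begin{prop}\label{prop:tiny}
For $t\in\N$ and $0<r\leq1$ there is a geodesic cycle $\gamma$ with $\ell(\gamma)\leq Cr$ and $\kappa_t(\gamma)\leq(C_3/r)^{2t}$.
\end{prop}
\begin{proof}
Let $\psi(y)=(2y,1-\|y\|^2)/(1+\|y\|^2)$, $y\in\R^d$, be the inverse stereographic projection, and choose $n=2^k$ with $2t<n\leq4t$. We join $\psi(ru)$ and $\psi(rv)$ by the shortest arc for every edge $uv$ of the tree in Lemma~\ref{lem:cantor}(i), and let $\gamma$ traverse each arc twice. Then $\ell(\gamma)\leq4\sqrt d\,r$. Since $2a\sqrt d\leq\frac12$, the cycle lies in the convex cap $\psi(\{\|y\|\leq r/2\})$, on which $\psi^{-1}$ does not increase lengths.

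Every $f\in\Pi_t$ can be written as
\[
f(\psi(y))=\frac{Q(y/r)}{(1+\|y\|^2)^t}
\]
with a polynomial $Q$ of degree at most $2t$. This shows $\|f\|_\infty\leq r^{-2t}\|Q\|_*$. By Lemma~\ref{lem:cantor}(ii), $|Q(u)|\geq D^{-dn}\|Q\|_*$ for some $u\in X_k^d$. On the unit ball, $Q$ has Lipschitz constant at most $2t\|Q\|_*$. Hence $|f|\geq2^{-t-1}D^{-dn}\|Q\|_*$ on a piece of $\gamma$ of length $\min\{\ell(\gamma),rD^{-dn}/(4t)\}\geq C^{-t}\ell(\gamma)$. For every $p$ we conclude
\[
\|f\|_{L^p(\gamma)}\geq\|f\|_{L^1(\gamma)}\geq C^{-t}\|Q\|_*\geq C^{-t}r^{2t}\|f\|_p\,.
\]
The upper bound is $\|f\|_{L^p(\gamma)}\leq\|f\|_\infty\leq\dim\Pi_t\,\|f\|_1\leq C^t\|f\|_p$.
\end{proof}

We can now combine the three constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is the case $p=\infty$ of Theorem~\ref{thm:lower}. For (i), put $M=\max\{2,2C_2,2\log(2C_3)\}$ and recall that $\kappa=\cosh(t\rho)$.

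If $t\rho\leq M$, we take $n=\lceil C/\rho\rceil$ with $C$ so large that $\eta=C_1(t/n)^2$ is at most $\min\{\frac12,\frac1{12}(t\rho)^2\}$. Theorem~\ref{thm:ehler} provides a simple geodesic $2n$-design cycle $\gamma$ of length $O(n^{d-1})$, and this is $O(\Phi_d(\rho))$ because $\rho\leq M$. By Proposition~\ref{prop:near},
\[
\kappa_t(\gamma)\leq(1-\eta)^{-2}\leq1+6\eta\leq1+\tfrac12(t\rho)^2\leq\kappa\,.
\]

If $t\rho>M\geq\rho$, we apply Proposition~\ref{prop:holes} with $h=\rho/M$ and obtain $\kappa_t(\gamma)\leq e^{t\rho/2}<\kappa$.

If $\rho>M$, we apply Proposition~\ref{prop:tiny} with $r=2C_3e^{-\rho/2}$ and obtain $\kappa_t(\gamma)\leq4^{-t}e^{t\rho}<\kappa$.

In the last two cases $\ell(\gamma)\leq C\Phi_d(\rho)$, and Lemma~\ref{lem:simple} makes the cycle simple.
\end{proof}

\section{The Leading Constant for $t$-Design Curves}\label{sec:design}
Throughout this section $n=d-1$.

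\subsection{A linear programming bound for curves}
We adapt the method of Delsarte, Goethals, and Seidel \cite{DGS}. For points it uses the interaction of each point with itself. For a curve we use the interaction of each point with the two branches that leave it. This lowers the dimension by one. The test function is an inverse Abel transform of the function that Yudin \cite{Yud} constructed for design points, taken on $\S^{d-1}$ and for a half-integer degree.

For $m\in\N$ and $\xi\in\R$, let $\varphi_\xi^m$ be the solution on $[0,\pi)$ of
\begin{equation}\label{eq:ode}
\varphi''+(m-1)\cot\theta\,\varphi'+\big(\xi^2-\tfrac14(m-1)^2\big)\varphi=0\,,\qquad\varphi(0)=1\,,\quad\varphi'(0)=0\,.
\end{equation}
It is a zonal eigenfunction of the Laplacian on $\S^m$ away from the antipode. We have $\varphi^1_\xi(\theta)=\cos\xi\theta$, and $\varphi^d_{l+n/2}$ is the normalized Gegenbauer polynomial of degree $l$ in $\cos\theta$. With $\omega_0=2$, we define
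\[
H_mu(\xi)=\omega_{m-1}\int_0^\pi u(\theta)\varphi^m_\xi(\theta)(\sin\theta)^{m-1}\dd\theta
\]
for functions $u$ supported in $[0,\frac\pi2]$.

For $m\geq2$, the Mehler-Dirichlet formula \cite[14.12.1]{DLMF} states that $(\sin\theta)^{m-2}\varphi^m_\xi(\theta)$ is a multiple of $\int_0^\theta\cos(\xi s)(\cos s-\cos\theta)^{(m-3)/2}\dd s$, with a factor that depends only on $m$. Together with Fubini's theorem and the beta integral, it gives
\begin{equation}\label{eq:mehler}
(\sin\theta)^{n-1}\varphi_\xi^d(\theta)=\frac{\sqrt2\,\omega_{n-1}}{\omega_n}\int_0^\theta\frac{\varphi^n_\xi(s)(\sin s)^{n-1}}{\sqrt{\cos s-\cos\theta}}\dd s\,.
\end{equation}
The constant is found by letting $\theta\to0$.

\begin{prop}\label{prop:lp}
Let $\tau=t+1+n/2$, and suppose that the derivative of $\varphi^n_\tau$ has a first positive zero $r\leq\pi/4$. Let $v(r)$ be the unnormalized volume of a cap of radius $r$ in $\S^n$. If a curve $\gamma$ in $\sd$ is not contained in an open cap of radius $2r$, then
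\[
\ell(\gamma)\geq\frac{\omega_d}{v(r)\,\big(1+E_t(\gamma)^2\big)}\,.
\]
\end{prop}
\begin{proof}
\emph{The test function on $\S^n$.} The function $\varphi^n_\tau$ decreases on $[0,r]$. Integration of \eqref{eq:ode} shows that its mean over the cap of radius $r$ vanishes, so that $\varphi^n_\tau(r)<0$. Let $\chi$ be the indicator function of $[0,r]$ and $u=(\varphi^n_\tau-\varphi^n_\tau(r))\chi$. As a zonal function on $\S^n$, $u$ is nonnegative and nonincreasing, has a Lipschitz gradient, and satisfies
\[
\Delta u+\big(\tau^2-\tfrac14(n-1)^2\big)u=\beta\chi
\]
with a constant $\beta>0$. Green's formula gives $(\tau^2-\xi^2)H_nu(\xi)=\beta H_n\chi(\xi)$.

Let $G=\chi*u$ be the convolution on $\S^n$ with respect to the unnormalized measure. It is supported in $[0,2r]$ and has a Lipschitz gradient, so that $|G'(s)|/\sin s$ is bounded. Moreover, $G$ is nonincreasing. Indeed, $u$ is a positive mixture of indicator functions of concentric caps, and the volume of the intersection of two caps does not increase when their centers move apart. The mean value property of eigenfunctions gives
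\begin{equation}\label{eq:sign}
H_nG(\xi)=H_n\chi(\xi)\,H_nu(\xi)=\beta^{-1}(\tau^2-\xi^2)\,H_nu(\xi)^2\leq0\,,\qquad\xi\geq\tau\,.
\end{equation}
For $\varphi=\varphi^n_{n/2}$, the quantity $(\varphi')^2+\frac14(2n-1)\varphi^2$ does not increase on $[0,\frac\pi2]$ by \eqref{eq:ode}, so that $|\varphi|\leq1$ there. Since $G(0)=\int_{\S^n}u>0$, we obtain
\begin{equation}\label{eq:zero}
H_nG(n/2)\leq\int_{\S^n}G=v(r)\,G(0)\,.
\end{equation}

\emph{The test function on $\sd$.} Define
\[
g(\theta)=\frac1{\sqrt2\,\pi}\int_\theta^\pi\frac{-G'(s)}{\sqrt{\cos\theta-\cos s}}\dd s\,.
\]
Then $g\geq0$, and $g$ is supported in $[0,2r]$. It is continuous, because in the variable $\cos\theta$ it is the convolution of a bounded function with an integrable one. Fubini's theorem yields
\[
G(s)=\sqrt2\int_s^\pi\frac{g(\theta)\sin\theta}{\sqrt{\cos s-\cos\theta}}\dd\theta\,.
\]
In view of \eqref{eq:mehler}, this implies
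\begin{equation}\label{eq:abel}
H_dg=H_nG\,,\qquad G(0)=2\int_0^{2r}g(\theta)\cos\tfrac\theta2\dd\theta\leq2\int_0^{2r}g(\theta)\dd\theta\,.
\end{equation}

\emph{The energy of $\gamma$.} We estimate
\[
I=\iint g(\dist(x,y))\dd\mu_\gamma(x)\dd\mu_\gamma(y)
\]
in two ways. For $x$ on $\gamma$, the distance from $x$ is a $1$-Lipschitz function of the arc length that runs from $0$ to at least $2r$ and back to $0$. Since $g\geq0$, we get $\int_\gamma g(\dist(x,\cdot))\geq2\int_0^{2r}g\geq G(0)$. Hence $I\geq G(0)/\ell(\gamma)$.

Next let $\{Y_{l,k}\}_k$ be an orthonormal basis of the spherical harmonics of degree $l$, and put $e_l=\sum_k|\int Y_{l,k}\dd\mu_\gamma|^2$ and $g_l=H_dg(l+n/2)$. Then $e_0=1$ and $e_1+\dots+e_t=E_t(\gamma)^2$. We have $g_l\leq g_0$ because $g\geq0$, and $g_l\leq0$ for $l>t$ by \eqref{eq:sign} and \eqref{eq:abel}. The Gegenbauer series of the continuous function $g$ is uniformly Abel summable. With \eqref{eq:zero} we obtain
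\[
I=\frac1{\omega_d}\lim_{s\uparrow1}\sum_{l\geq0}s^lg_le_l\leq\frac{g_0}{\omega_d}\big(1+E_t(\gamma)^2\big)\leq\frac{v(r)\,G(0)}{\omega_d}\big(1+E_t(\gamma)^2\big)\,.
\]
Comparison of the two estimates completes the proof.
\end{proof}

\subsection{Cycles from lattices}
For the converse, we arrange parallel arcs according to a lattice.

\begin{prop}\label{prop:lattice}
Let $\Lambda\subseteq\R^n$ be a lattice with minimal distance $1$ and covolume $V$. There are geodesic cycles $\gamma_t$ in $\sd$ with $E_t(\gamma_t)\to0$ and $\ell(\gamma_t)/t^n\to\omega_dV/(2\pi)^n$.
\end{prop}
\begin{proof}
Constants may now depend on $\Lambda$. Fix a small $\varepsilon>0$, and put $T=(1+\varepsilon)^2t$ and $L=\omega_dV(T/2\pi)^n$.

\emph{Construction of the curve.} Triangulate $\sd$, independently of $t$, into spherical simplices $S_i$. We take them so small that gnomonic coordinates $(y,s)\in\R^n\times\R$ on $S_i$ distort lengths and volumes by a factor of at most $1+\varepsilon$. The lines on which $T\langle k,y\rangle\in2\pi\mathbb Z$ for all $k\in\Lambda$ intersect $S_i$ in geodesic arcs, which we call the main arcs.

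Write $\mathrm d\sigma=\omega_d^{-1}w\dd y\dd s$ on $S_i$, and let $\nu$ be the measure that equals $L^{-1}w\dd s$ on each main arc. It differs from $L^{-1}$ times the arc length by a factor $1+O(\varepsilon)$. By convergence of Riemann sums, $\nu\to\sigma$ weakly as $t\to\infty$. Poisson's summation formula gives
\begin{equation}\label{eq:poisson}
\int F\dd\nu=\sum_{k\in\Lambda}\int Fe^{\mathrm iT\langle k,y\rangle}\dd\sigma
\end{equation}
for smooth $F$ supported in the interior of $S_i$.

The union of the boundaries of the $S_i$ is connected and has dimension $n$. Take a maximal $1/t$-separated subset of it and add the endpoints of all main arcs. These $O_\varepsilon(t^n)$ points are the vertices of a tree of geodesic arcs of length at most $2/t$. An even number of vertices meet an odd number of main arcs. We pair them up and consider the paths in the tree between partners. An edge of the tree is used once if it lies on an odd number of these paths, and twice otherwise. Together with the main arcs this is a connected graph with even degrees. Let $\gamma$ be an Euler cycle, and let $\mu$ be $L^{-1}$ times its arc length measure.

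The tree contributes the mass $O_\varepsilon(1/t)$ to $\mu$. Every cap of radius $1/t$ meets $O_\varepsilon(1)$ arcs and thus has $\mu$-measure $O_\varepsilon(t^{-d})$.

\emph{The integration error.} Let $\chi=\sum_i\chi_i$, where $0\leq\chi_i\leq1$ is smooth and supported in the interior of $S_i$. For $f\in\Pi_t$ with $\|f\|_2\leq1$ we split
\[
\int f\dd(\mu-\sigma)=\int f(1-\chi)\dd(\mu-\sigma)+\int f\chi\dd(\mu-\nu)+\int f\chi\dd(\nu-\sigma)\,.
\]
By the Cauchy-Schwarz inequality and Lemma~\ref{lem:carleson} with $h=1/t$, the first term is at most $C_\varepsilon\big(\int(1-\chi)\dd(\mu+\sigma)\big)^{1/2}$ in modulus, where $C_\varepsilon$ does not depend on $\chi$. Since $\limsup_t\int(1-\chi)\dd\mu\leq C\int(1-\chi)\dd\sigma$, we can fix $\chi$ so that this is at most $\varepsilon$ for large $t$.

For large $t$, the tree avoids the support of $\chi$, and a cap of radius $1/t$ that meets this support lies in a single simplex. Lemma~\ref{lem:carleson} then applies to $\chi\nu$ with a constant independent of $\varepsilon$. The second term is therefore bounded by $C\varepsilon\int|f|\chi\dd\nu\leq C\varepsilon$.

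By \eqref{eq:poisson}, the third term is the sum of $I_{i,k}=\int f\chi_ie^{\mathrm iT\langle k,y\rangle}\dd\sigma$ over all $i$ and all $k\neq0$. The derivatives of $f$ up to order $d$ have $L^2$-norm $O(t^d)$. Integrating by parts $d$ times, we get $I_{i,k}=O_\varepsilon(\|k\|^{-d})$ uniformly in $t$ and $f$, and this is summable over $\Lambda\setminus\{0\}$. Now fix $i$, $k$, and $m\in\N$. The smooth function $b=(T/t)^2\|\nabla\langle k,y\rangle\|^2$ does not depend on $t$ and satisfies $b\geq(1+\varepsilon)^2$. Uniformly on $\sd$,
\[
(-t^{-2}\Delta)^m\big(b^{-m}\chi_ie^{\mathrm iT\langle k,y\rangle}\big)=\chi_ie^{\mathrm iT\langle k,y\rangle}+O(1/t)\,.
\]
Since $\Delta$ is symmetric and has norm $t(t+n)$ on $\Pi_t$, it follows that $\limsup_t\sup_f|I_{i,k}|\leq(1+\varepsilon)^{-2m}$. As $m$ is arbitrary, dominated convergence shows that the third term tends to zero uniformly in $f$.

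Thus $|\int f\dd(\mu-\sigma)|\leq C\varepsilon$ for large $t$. The choice $f=1$ gives $|\ell(\gamma)/L-1|\leq C\varepsilon$, and hence $E_t(\gamma)\leq C\varepsilon$. Finally, we let $\varepsilon$ tend to zero sufficiently slowly as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
The upper bound is Proposition~\ref{prop:lattice}. For the lower bound we use the Mehler-Heine limit. As $\tau\to\infty$, the function $\varphi_\tau^n(s/\tau)$ converges, locally uniformly with its derivatives, to a multiple of $s^{1-n/2}$ times the Bessel function of order $n/2-1$. The first positive critical point of the limit is $j_{n/2}$, and it is nondegenerate. The radius in Proposition~\ref{prop:lp} therefore satisfies $tr\to j_{n/2}$. Since the unit ball of $\R^n$ has volume $\omega_d/(2\pi)$, we obtain
\[
\frac{\omega_d}{v(r)}=\big(2\pi+o(1)\big)\Big(\frac t{j_{n/2}}\Big)^n\,.
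\]
If $E_t(\gamma_t)\to0$, then testing with linear functions shows that $\gamma_t$ is not contained in a cap of radius $2r$ for large $t$. Proposition~\ref{prop:lp} now gives the lower bound for $\lambda_d$.

For $d=2$ we have $j_{1/2}=\pi$ and $V=1$. For $d=3$ we have $j_1=3.8317\ldots$, and the hexagonal lattice has $V=\sqrt3/2$. This gives the stated values.

Finally, for $d=2$ we have $r=\pi/(t+\frac32)$ and $v(r)=2r$, and $r\leq\pi/4$ for $t\geq3$. A $t$-design curve is not contained in an open hemisphere, so that its length is at least $4\pi/(2r)=2t+3$.
\end{proof}

\end{document}
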